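\documentclass{scrartcl}
\usepackage{latexsym,amssymb,amsmath}

\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\cmdef}{cmdef}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}
\newcommand{\quot}{/\!\!/}
\newenvironment{Proof}[1][Proof]{\par\noindent\textit{#1. }}{\hfill$\Box$\par\medskip}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Prop}[Lemma]{Proposition}
\newtheorem{Example}[Lemma]{Example}

\title{A short proof of Kohls' theorem\\ on the depth of invariant rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a reductive group over an algebraically closed field $K$, and suppose
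that $G$ is not linearly reductive. Kohls constructed a faithful representation
$V$ of $G$ for which the Cohen-Macaulay defect of $K[V^{\oplus k}]^{G}$ is at
least $k-2$ for every $k\ge 1$. We give a short proof of this theorem, again
with an explicit $V$. The bound is read off from a single four-term exact
sequence of modules of covariants, without group cohomology and without any
calculation with regular sequences.
\end{abstract}

\section{Introduction}

Throughout, $K$ is an algebraically closed field, $p\ge 0$ is its
characteristic, and $G$ is a linear algebraic group over $K$. Reductive groups
need not be connected, so finite groups are included. The term $G$-module means
a rational representation, of finite dimension unless it is a ring of functions.
For a $G$-module $V$ we write $K[V]=S(V^{*})$ for the polynomial functions on
$V$ and $K[V]^{G}$ for the invariant ones. When $K[V]^{G}$ is finitely
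generated, its \emph{Cohen-Macaulay defect} is
\[
\cmdef K[V]^{G}:=\dim K[V]^{G}-\depth K[V]^{G}.
\]

For linearly reductive groups the defect is always zero, by Hochster and Roberts
\cite{HochsterRoberts}. Among reductive groups there is a converse.

\begin{Theorem}[{Kemper \cite[Theorem 7]{Kemper}}]
A reductive group all of whose invariant rings $K[V]^{G}$ are Cohen-Macaulay is
linearly reductive.
\end{Theorem}

For finite groups of order divisible by $p$, the defect is known to be
unbounded. Ellingsrud and Skjelbred \cite{ES} computed it for cyclic $p$-groups,
and Gordeev and Kemper \cite[Corollary 5.15]{GK} showed that it tends to
infinity on the direct sums $V^{\oplus k}$ of any faithful module $V$. The
purpose of this paper is to give a simpler proof of the following quantitative
result, which covers infinite groups as well.

\begin{Theorem}[{Kohls \cite[Theorem 1.3]{Kohls}}]\label{main}
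Every reductive group $G$ that is not linearly reductive has a faithful module
$V$, given explicitly in Section \ref{construction}, with
\[
\cmdef K\left[V^{\oplus k}\right]^{G}\ge k-2\quad\text{for all }k\ge 1.
\]
\end{Theorem}

The only earlier proof we know is the one in \cite{Kohls,KohlsThesis}, which
refines \cite{Kemper}. It constructs a nonzero class in $H^{1}(G,K[V^{\oplus
k}])$ and $k$ invariants annihilating it. It then proves that the annihilator
has depth two, by combining a divisibility argument, a determinant identity and
a criterion for a regular sequence to be maximal. Finally it compares the defect
of this ideal with the defect of the ring. The same cocycle calculation is used
for separating algebras of finite groups in \cite{DEK}.

Our argument runs as follows. Take a non-split exact sequence $0\to U\to E\to
K\to 0$. The equivariant polynomial maps from $E^{\oplus k}$ to its three terms
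form an exact sequence
\[
0\to\Cov(U)\to\Cov(E)\to\Cov(K)\to Q\to 0
\]
of modules over a polynomial ring in $k$ variables. The cokernel $Q$ is nonzero
and is killed by the variables, so it has projective dimension $k$. The other
three terms are direct summands of one invariant ring, so their projective
dimensions are at most its defect $c$. Hence $k\le c+2$.

Two ingredients are taken over from the earlier work, and both are proved again
below. One is the use of a non-split extension of $K$ and of the invariant
linear forms on several copies of it; this is Kemper's idea \cite{Kemper}, and
our extension is the one used by Kohls \cite[Section 4]{Kohls}. The other is
that such forms belong to a system of parameters of the invariant ring, a
special case of \cite[Lemma 4]{Kemper}. The underlying obstruction is also
theirs: the image of $\Cov(E)\to\Cov(K)$ is the annihilator of the cohomology
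class of the extension. Regarding covariants as invariants of a larger module is
classical, and depth estimates along exact sequences are a standard tool; see
\cite{BroerChuai} and \cite{KohlsSezer} for covariants and for such estimates,
respectively, in the case of finite groups. What we add is to place all three
modules of covariants in the same invariant ring and count projective
dimensions. This makes the cocycles, the depth of the annihilator and the
passage from the ideal to the ring unnecessary.

The complete proof consists of Lemma \ref{linear}, Theorem \ref{bound} and the
construction in Section \ref{construction}. Section \ref{examples} is a
supplement, which shows that the method also gives the smaller modules of
\cite[Section 4]{Kohls}.

\section{Depth and projective dimension of graded algebras}

We begin by listing the textbook results that will be used. For a module $M$
over a ring $A$, not necessarily finitely generated, $\pd_{A}M$ denotes the
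projective dimension. It does not increase on passing to a direct summand, and
an exact sequence $0\to M_{2}\to M_{1}\to M_{0}\to Q\to 0$ gives
\begin{equation}\label{four}
\pd_{A}Q\le\max\{\pd_{A}M_{0},\ \pd_{A}M_{1}+1,\ \pd_{A}M_{2}+2\}.
\end{equation}
If $A=K[a_{1},\ldots,a_{k}]$ is a polynomial ring, then
$K=A/(a_{1},\ldots,a_{k})$ has projective dimension $k$. For these facts see
\cite[Chapter 4]{Weibel}.

Let $R=\bigoplus_{d\ge 0}R_{d}$ be a finitely generated graded commutative
algebra with $R_{0}=K$. By Noether normalization it has a \emph{homogeneous
system of parameters} (hsop), that is, algebraically independent homogeneous
elements of positive degree generating a subalgebra $B$ over which $R$ is a
finite module. The graded Auslander-Buchsbaum formula says that for every hsop
\begin{equation}\label{AB}
\pd_{B}R=\dim R-\depth R=\cmdef R;
\end{equation}
see \cite[Exercise 19.8]{Eisenbud} and \cite[Lemma 3.7.2]{DK}.

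Reductivity enters the bound only through the next result.

\begin{Theorem}[{Nagata, Haboush \cite{Haboush}; see \cite[Theorems 3.4 and 3.5]{Newstead}}]\label{git}
Let $G$ be reductive and $X$ a $G$-module. Then $K[X]^{G}$ is finitely
generated, and the natural morphism $q\colon X\to X\quot G$ to the affine
variety with coordinate ring $K[X]^{G}$ is surjective.
\end{Theorem}

It allows us to estimate the defect over a much smaller ring than $B$.

\begin{Lemma}\label{linear}
Let $G$ be reductive, let $a_{1},\ldots,a_{k}$ be linearly independent invariant
linear forms on a $G$-module $X$, and put $A:=K[a_{1},\ldots,a_{k}]$. Then
\[
\pd_{A}K[X]^{G}\le\cmdef K[X]^{G}.
\]
\end{Lemma}

\begin{Proof}
Put $R:=K[X]^{G}$, and let $Z_{j}$ be the zero set of $a_{1},\ldots,a_{j}$ in
$X\quot G$. Its preimage under $q$ is a linear subspace of codimension $j$ in
$X$. As $q$ is surjective, $Z_{0}\supsetneq Z_{1}\supsetneq\cdots\supsetneq
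Z_{k}$ is therefore a strict chain of irreducible closed sets. Thus
\[
m:=\dim R/(a_{1},\ldots,a_{k})R\le\dim R-k.
\]
Lift an hsop of this quotient to homogeneous elements $b_{1},\ldots,b_{m}\in R$.
By the graded Nakayama lemma, $R$ is finite over $B:=A[b_{1},\ldots,b_{m}]$.
Since $\dim B=\dim R\ge k+m$, the $a_{i}$ and $b_{j}$ are algebraically
independent. So they form an hsop, and $B$ is free over $A$. A projective
resolution of $R$ over $B$ is then also one over $A$, and \eqref{AB} gives the
claim.
\end{Proof}

\section{Covariants and the depth of invariants}

For $G$-modules $Y$ and $L$, let
\[
\Cov_{Y}(L):=(K[Y]\otimes L)^{G}
\]
be the module of \emph{covariants}, the $G$-equivariant polynomial maps $Y\to
L$. It is a module over $\Cov_{Y}(K)=K[Y]^{G}$. The following theorem is the
heart of the proof.

\begin{Theorem}\label{bound}
Let $G$ be reductive, and let $0\to U\to E\stackrel{\pi}{\to}K\to 0$ be a
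non-split exact sequence of $G$-modules, with $G$ acting trivially on $K$. Let
$k\ge 1$ and $Y=E^{\oplus k}\oplus Y'$, where $Y'$ is any $G$-module. Then
\[
\cmdef K[Y\oplus E^{*}\oplus U^{*}]^{G}\ge k-2.
\]
\end{Theorem}

\begin{Proof}
Let $c$ denote this defect. Let $\pr_{i}\colon Y\to E$ be the projection to the
$i$th copy of $E$, and put $a_{i}:=\pi\circ\pr_{i}$ and
$A:=K[a_{1},\ldots,a_{k}]\subseteq K[Y]^{G}$. The $a_{i}$ are linearly
independent invariant linear forms. In the decomposition of $A$-modules
\[
K[Y\oplus E^{*}\oplus U^{*}]^{G}
=\bigoplus_{r,s\ge 0}\bigl(K[Y]\otimes S^{r}(E)\otimes S^{s}(U)\bigr)^{G},
\]
the summands with $r+s\le 1$ are $\Cov_{Y}(K)$, $\Cov_{Y}(E)$ and $\Cov_{Y}(U)$.
By Lemma \ref{linear}, each of them has projective dimension at most $c$ over
$A$.

A covariant $\varphi\colon Y\to E$ takes its values in $U$ exactly when
$\pi\circ\varphi=0$. So there is an exact sequence of $A$-modules
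\begin{equation}\label{seq}
0\to\Cov_{Y}(U)\to\Cov_{Y}(E)
\xrightarrow{\ \varphi\mapsto\pi\circ\varphi\ }\Cov_{Y}(K)\to Q\to 0,
\end{equation}
where $Q$ is defined as the cokernel. We have $Q\ne 0$: if $\pi\circ\varphi=1$,
then $\varphi(0)\in E$ is a fixed vector with $\pi(\varphi(0))=1$, which splits
$\pi$. We also have $a_{i}Q=0$, because $a_{i}f=\pi\circ(f\cdot\pr_{i})$ for all
$f\in K[Y]^{G}$. Thus $Q$ is a nonzero direct sum of copies of
$A/(a_{1},\ldots,a_{k})$, and \eqref{four} gives
$k=\pd_{A}Q\le c+2$.
\end{Proof}

\section{Faithful modules with large Cohen-Macaulay defect}\label{construction}

In this section $G$ is reductive and not linearly reductive. We realize $G$ as a
closed subgroup of some $\GL(W)$, so that $W$ is a faithful $G$-module.

\medskip
\begin{Proof}[Proof of Theorem \ref{main}]
As $G$ is not linearly reductive, some $G$-module $M$ has a submodule $N$
without a $G$-stable complement. In particular $N\ne 0$. Define a $G$-module $E$
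and an invariant linear form $\pi$ on it by
\[
E:=\{f\in\Hom_{K}(M,N): f|_{N}\in K\cdot\id_{N}\},\qquad
f|_{N}=\pi(f)\id_{N},
\]
and put $U:=\ker\pi$. The elements with $\pi(f)=1$ are the linear projections of
$M$ onto $N$. They exist, but none is fixed by $G$, since its kernel would be a
$G$-stable complement. Hence $0\to U\to E\to K\to 0$ is exact and does not
split. The module
\[
V:=W\oplus E\oplus E^{*}\oplus U^{*}
\]
is faithful, and Theorem \ref{bound} applies to $V^{\oplus k}$ for every $k\ge
1$, with $Y'=W^{\oplus k}\oplus(E^{*}\oplus U^{*})^{\oplus(k-1)}$.
\end{Proof}

To make $V$ fully explicit, we name a pair $N\subseteq M$. Note that $p>0$,
since reductive groups in characteristic zero are linearly reductive. Let
$G^{0}$ be the identity component of $G$. The choice in (a) below is due to
Nagata \cite[proof of Theorem 1]{Nagata} and is the one made in \cite{Kohls};
the choice in (b) is the usual converse of Maschke's theorem.

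\begin{Prop}\label{pairs}
In each of the following cases, $N$ has no $G$-stable complement in $M$.
\begin{enumerate}
\item[(a)] $G^{0}$ is not a torus, $M=S^{p}(W)$ and $N=\{w^{p}:w\in W\}$.
\item[(b)] $G^{0}$ is a torus, $M$ is the group algebra of $G/G^{0}$, and $N$ is
its augmentation ideal.
\end{enumerate}
\end{Prop}

\begin{Proof}
(a) The reductive group $G^{0}$ has a root subgroup, so its Lie algebra contains
a nilpotent element $0\ne D\in\End_{K}(W)$. Choose $y\in W$ with $x:=Dy\ne 0$
and $Dx=0$. As $D$ acts on $S(W)$ by a derivation, we have $DN=0$ and
$D(x^{p-1}y)=x^{p}$. A $G$-stable complement $N'$ would be $D$-stable, so
$x^{p}\in DM=DN'\subseteq N'$. This contradicts $0\ne x^{p}\in N$.

(b) Tori are linearly reductive, so $p$ divides $|G/G^{0}|$; otherwise averaging
over $G/G^{0}$ would make $G$ linearly reductive. A complement of $N$ would be
spanned by a fixed vector. But the fixed vectors are the multiples of the sum of
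all elements of $G/G^{0}$, and this sum lies in $N$.
\end{Proof}

\section{Smaller modules and examples}\label{examples}

The summand $E^{*}$ lets us treat the three modules of covariants alike. It can
be removed by one further observation on the sequence \eqref{seq}.

\begin{Prop}\label{small}
Keep the notation of Theorem \ref{bound} and its proof, and let $k\ge 2$. Then
$\pd_{A}\Cov_{Y}(U)=k-2$. Consequently
\[
\cmdef K[Y\oplus T]^{G}\ge k-2
\]
for every $G$-module $T$ such that $U$ is isomorphic to a direct summand of the
$G$-module $K[T]$.
\end{Prop}

\begin{Proof}
For any $G$-module $L$, the module $\Cov_{Y}(L)$ is the kernel of the
homomorphism of free $A$-modules
\[
K[Y]\otimes L\to K[G\times Y]\otimes L,\qquad
\varphi\mapsto\bigl((\sigma,y)\mapsto\varphi(\sigma y)-\sigma\varphi(y)\bigr).
\]
By Hilbert's syzygy theorem the cokernel has projective dimension at most $k$,
so $\pd_{A}\Cov_{Y}(L)\le k-2$. Now apply \eqref{four} to \eqref{seq}. The left
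side is $k$, and the first two entries of the maximum are less than $k$. Hence
$\pd_{A}\Cov_{Y}(U)=k-2$. Finally, $\Cov_{Y}(U)$ is a direct summand of the
$A$-module $(K[Y]\otimes K[T])^{G}=K[Y\oplus T]^{G}$, so Lemma \ref{linear}
gives the second claim.
\end{Proof}

With $T=U^{*}$ this yields \cite[Theorems 4.7 and 4.8]{Kohls}. In particular,
Theorem \ref{main} holds for Kohls' module $W\oplus E\oplus U^{*}$. For the
extension of Section \ref{construction} we have $U\cong N\otimes(M/N)^{*}$, so
we may also take $T=N^{*}\oplus(M/N)$. With Proposition \ref{pairs}(a) this
gives the bound of \cite[Theorem 4.10]{Kohls}.

\begin{Example}
Let $G$ be reductive and let $L$ be a simple $G$-module of dimension divisible
by $p>0$, for instance $G=\SL_{2}$ and $L=S^{p-1}(K^{2})$. By Schur's lemma the
fixed vectors of $E=\End_{K}(L)$ are the scalars, which have trace zero. So the
trace $\pi\colon E\to K$ does not split. The trace form identifies $U^{*}$ with
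$E/K\id_{L}$, and we obtain
\[
\cmdef K\left[E^{\oplus k}\oplus(E/K\id_{L})\right]^{G}\ge k-2
\quad\text{for all }k\ge 1.
\]
\end{Example}

\begin{Example}
Let $G$ be cyclic of order $p>0$, acting on $E=K^{2}$ by a unipotent Jordan
block. Then $U=K$, and $T=0$ gives $\cmdef K[E^{\oplus k}]^{G}\ge k-2$. By the
formula of Ellingsrud and Skjelbred \cite{ES}, equality holds for $k\ge 2$. So
the bound in Proposition \ref{small} cannot be improved in general.
\end{Example}

\end{document}
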